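\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}

\begin{document}

\title{A short existence proof for perfect difference families of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $(v,4,\lambda)$-perfect difference family (PDF) is a collection of four-element sets of integers whose positive differences cover $\{1,\ldots,(v-1)/2\}$ exactly $\lambda$ times. Liu, Feng, Wang and Zhang determined when such a family exists, using computer-found constructions for eighteen residue classes. We give a short recursive proof of their theorem for every $\lambda$ and all $v$ above an absolute constant. The only design-theoretic result it quotes is the existence of the PDFs with at most $100$ blocks, known since 2010. For $\lambda\equiv2,4\pmod 6$ we also give a short self-contained proof for all $v$. This falls short of the full theorem: for the other $\lambda$, the orders below our very large constant are not reproved. As a by-product, perfect systems of difference sets with $m$ blocks of size four and threshold $c\not\equiv2\pmod3$ exist for all large $m$.
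\end{abstract}

\section{Introduction}

For integers $a$ and $b$ we write $[a,b]=\{x\in\mathbb Z:a\le x\le b\}$, and for odd $v\ge1$ we write $I_v=[-(v-1)/2,(v-1)/2]$. Unions $X\cup Y$ and sums $X+Y=\{x+y:x\in X,\ y\in Y\}$ are taken with multiplicities. We put $aX=\{ax:x\in X\}$ and $\pm X=X\cup(-X)$. A \emph{block} is a set $B$ of four integers, and $\Delta B$ is the multiset of its twelve nonzero differences.

\subsection{Perfect difference families}

\begin{Definition}
Let $v\ge3$ be odd. A \emph{$(v,4,\lambda)$-perfect difference family} (PDF) is a collection of blocks whose positive differences form exactly $\lambda$ copies of $[1,(v-1)/2]$.
\end{Definition}

Blocks can be translated freely, so they may be assumed to lie in $[0,v-1]$. Kotzig and Turgeon \cite{kt} ruled out $(v,4,1)$-PDFs for $v=25,37$. Bermond \cite{b} conjectured that there are no other exceptions with $v\equiv1\pmod{12}$. Wang and Chang verified the first hundred cases, and Ge, Miao and Sun \cite{gms} the first thousand.

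\begin{Lemma}[\cite{wc}]\label{lem:small}
A $(12t+1,4,1)$-PDF exists for $4\le t\le100$.
\end{Lemma}

The conjecture was settled by Liu, Feng, Wang and Zhang, who treated every $\lambda$.

\begin{Theorem}[\cite{lfwz}]\label{thm:lfwz}
A $(v,4,\lambda)$-PDF exists if and only if $\lambda(v-1)\equiv0\pmod{12}$, $v\ge13$ and $(v,\lambda)\ne(25,1),(37,1)$.
\end{Theorem}

Their proof is direct. It starts from four layered difference families and divides the problem into eighteen residue classes. Each class has its own table of parameters, and $300$ further parametrized blocks, found by computer, complete the constructions. The later papers \cite{zgw,zzc} apply the same method to perfect difference matrices. We know of no other proof.

We give simpler proofs of the following two parts of Theorem \ref{thm:lfwz}. Neither proof uses a result of \cite{lfwz}.

\begin{Theorem}\label{thm:large}
There is a constant $v_0$ such that, for every $\lambda\ge1$ and every odd $v\ge v_0$, a $(v,4,\lambda)$-PDF exists if and only if $\lambda(v-1)\equiv0\pmod{12}$.
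\end{Theorem}

\begin{Theorem}\label{thm:two}
Let $\lambda\equiv2,4\pmod6$. A $(v,4,\lambda)$-PDF exists if and only if $\lambda(v-1)\equiv0\pmod{12}$ and $v\ge13$.
\end{Theorem}

\emph{These results do not recover Theorem \ref{thm:lfwz} at full strength.} They omit the orders $v<v_0$ when $\lambda\not\equiv2,4\pmod6$, and our $v_0$ is far too large for these orders to be checked one by one.

The idea behind Theorem \ref{thm:large} is as follows. A PDF of order $w$ with a subfamily of order $f$ can be extended to a PDF of order $Mw+(M-1)f$, for $M=49$ or $97$. The extension keeps all the old blocks, so it can be repeated, and the successive values of $f$ act as the digits of an expansion in the mixed bases $49$ and $97$. Since these bases are multiplicatively independent, one starting order generates every large order in a residue class.

\subsection{Perfect systems of difference sets}

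\begin{Definition}
An \emph{$(m,4,c)$-perfect system of difference sets} (PSDS) is a collection of $m$ blocks whose positive differences partition $[c,c+6m-1]$.
\end{Definition}

These systems go back to Bermond, Kotzig and Turgeon \cite{bkt}, and the cases $c=1,3$ are solved in \cite{lfwz}. Zhang, Zhou and Chang \cite[Section 5]{zzc} propose proving existence for each fixed $c\ge4$ and all large $m$. Our argument does this for two thirds of the thresholds.

\begin{Theorem}\label{thm:psds}
Let $c\ge1$ with $c\not\equiv2\pmod3$. An $(m,4,c)$-PSDS exists for all sufficiently large $m$.
\end{Theorem}

\subsection{Organization of this paper}

Section \ref{sec:rec} contains the recursive constructions. In Section \ref{sec:psds} we iterate them and prove Theorem \ref{thm:psds}. Theorems \ref{thm:large} and \ref{thm:two} are proved in Section \ref{sec:pdf}, and Section \ref{sec:end} discusses the orders left out.

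\section{Recursive constructions}\label{sec:rec}

\begin{Definition}
A finite multiset $X$ of integers is \emph{decomposable} if it is a union of lists $\Delta B$ of blocks. It is a \emph{basis} if there is a $4\times|X|$ integer matrix in which the difference of any two distinct rows lists $X$. For odd $1\le f\le w$, write $f\preceq w$ if $I_w\setminus I_f$ is decomposable.
\end{Definition}

The relation $\preceq$ is transitive. A $(v,4,1)$-PDF exists exactly when $1\preceq v$, and an $(m,4,c)$-PSDS exists exactly when $2c-1\preceq 2c-1+12m$. For example, the block $\{0,1,4,6\}$ shows that $1\preceq13$. Multiplication by a positive integer preserves decomposable multisets and bases.

The next lemma and construction are standard; see Mathon \cite[Theorem 10]{m}, \cite{gms} and \cite[Lemma 2.1]{zzc}.

\begin{Lemma}\label{lem:sum}
\begin{enumerate}
\item[$(1)$] If $X$ is decomposable, then $X$ and $X\cup\{0\}$ are bases.
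\item[$(2)$] If $X$ is decomposable, $T$ is a basis and $0\notin X+T$, then $X+T$ is decomposable.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) For each block $B$ of a decomposition of $X$, take as columns the twelve even permutations of its elements. Two given rows show each ordered pair of distinct elements of $B$ once, so their difference lists $\Delta B$. For $X\cup\{0\}$, append a zero column.

(2) For each block $\{b_1,b_2,b_3,b_4\}$ of a decomposition of $X$ and each column $(c_1,c_2,c_3,c_4)$ of a matrix for $T$, take $\{b_1+c_1,\ldots,b_4+c_4\}$. As the column varies, the difference between positions $r\ne s$ runs through $b_r-b_s+T$. It is never zero, so these sets are blocks, and they decompose $X+T$.
\end{proof}

\begin{Construction}\label{con:product}
If $I_a$ is a basis and $1\preceq b$, then $a\preceq ab$. In particular, $1\preceq a$ and $1\preceq b$ imply $1\preceq ab$.
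\end{Construction}

\begin{proof}
Apply Lemma \ref{lem:sum} to $I_{ab}\setminus I_a=a(I_b\setminus\{0\})+I_a$.
\end{proof}

Our main tool belongs to the same circle of ideas as the constructions with holes in \cite{gms}. What matters here is that its conclusion begins with $w\preceq{}$, so that every $f'\preceq w$ remains available afterwards.

\begin{Construction}\label{con:gap}
Suppose that $1\preceq M$ and $1\preceq2M-1$. If $f\preceq w$ and $I_f$ is a basis, then
$$w\preceq Mw+(M-1)f.$$
\end{Construction}

\begin{proof}
Put $v=Mw+(M-1)f$ and $u=(w+f)/2$. The interval $I_v$ consists of the $M$ intervals $2uk+I_w$ with $k\in I_M$, separated by the $M-1$ intervals $uj+I_f$ with $j\in I_{2M-1}$ odd. For each $k\ne0$, split off the middle part $2uk+I_f$ from $2uk+I_w$. This gives
$$I_v\setminus I_w=\Big(2u(I_M\setminus\{0\})+(I_w\setminus I_f)\Big)\ \cup\ \Big(u(I_{2M-1}\setminus\{0\})+I_f\Big).$$
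Both terms are decomposable by Lemma \ref{lem:sum}.
\end{proof}

\section{Existence of $(m,4,c)$-PSDSs for large $m$}\label{sec:psds}

For odd $h\ge1$ let $H(h)=\{h+12s:0\le s\le96\}$. Call $w$ \emph{$h$-rich} if $f\preceq w$ for every $f\in H(h)$. The decompositions for different $f$ need not be related.

\begin{Proposition}\label{prop:rich}
Suppose that $I_f$ is a basis for every $f\in H(h)$. If $w$ is $h$-rich, then so is every sufficiently large $v\equiv w\pmod{1152}$.
\end{Proposition}

\begin{proof}
Let $G$ be the set of all $x$ such that $x-h$ is $h$-rich. Let $M\in\{49,97\}$ and $0\le d<M$. Lemma \ref{lem:small} gives $1\preceq M$ and $1\preceq2M-1$. The number $f=h+1152d/(M-1)$ lies in $H(h)$, and
$$M(x-h)+(M-1)f=Mx+1152d-h.$$
So, by Construction \ref{con:gap} and transitivity, $x\in G$ implies $Mx+1152d\in G$. Induction on $a+b$ now shows that
\begin{equation}\label{eq:digits}
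Nx+1152j\in G\qquad\text{whenever } x\in G,\quad N=49^a97^b,\quad 0\le j<N.
\end{equation}

Let $S=\{49^{24a}97^{24b}:a,b\ge0\}$. Since $1152$ divides $24\cdot48$ and $48^2$, the binomial theorem shows that every element of $S$ is $1$ modulo $1152$. We use the classical fact that, for any $\varepsilon>0$, every interval of length $\varepsilon$ lying far enough to the right contains the logarithm of an element of $S$ (cf.\ \cite{f}). Indeed, $\alpha=24\log49$ and $\beta=24\log97$ have irrational ratio. Hence finitely many nonnegative multiples of $\beta$ meet every arc of length $\varepsilon$ in $\mathbb R/\alpha\mathbb Z$, and it remains to add a nonnegative multiple of $\alpha$.

Put $x=w+h$, and let $v\equiv w\pmod{1152}$ be large. By the fact just proved, there is $N\in S$ with
$$\frac{v+h}{x+1152}<N\le\frac{v+h}{x}.$$
Then $v+h-Nx$ is a nonnegative multiple of $1152$ and is less than $1152N$. Hence $v+h\in G$ by \eqref{eq:digits}.
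\end{proof}

\begin{Lemma}\label{lem:one}
Every sufficiently large $v\equiv1\pmod{12}$ satisfies $325\preceq v$ and $1\preceq v$.
\end{Lemma}

\begin{proof}
Every $f\in H(49)=\{49,61,\ldots,1201\}$ satisfies $1\preceq f$ by Lemma \ref{lem:small}, so $I_f$ is a basis. Let $Q$ be the product of the elements of $H(49)$. For $K,f\in H(49)$, Construction \ref{con:product} gives $1\preceq KQ/f$ and then $f\preceq KQ$. Thus $KQ$ is $49$-rich.

Since $Q\equiv1\pmod{12}$, it is a unit modulo $1152=12\cdot96$. The numbers $KQ$ therefore meet all $96$ classes modulo $1152$ that are $1$ modulo $12$. By Proposition \ref{prop:rich}, every large $v\equiv1\pmod{12}$ is $49$-rich. As $325\in H(49)$, we obtain $1\preceq325\preceq v$.
\end{proof}

Lemma \ref{lem:one} is all that Section \ref{sec:pdf} needs. For other thresholds we quote the following recent result, which is used only for Theorem \ref{thm:psds}.

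\begin{Theorem}[\cite{zgw,zzc}]\label{thm:pdm}
The set $I_f$ is a basis for every positive odd $f\notin\{3,9,11\}$. A $(2c-1,4,c)$-PSDS exists for every positive $c\ne2$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:psds}]
Put $h=13(2c-1)$. By Theorem \ref{thm:pdm}, we have $2c-1\preceq h$, and $I_f$ is a basis for every $f\in H(h)$. Let $Q$ be the product of the $97$ elements of $H(h)$. As $\gcd(h,6)=1$, we have $h^2\equiv1\pmod{12}$. Hence $Q\equiv h$ and $Q/f\equiv1\pmod{12}$ for $f\in H(h)$.

By Lemma \ref{lem:one} and Construction \ref{con:product}, $KQ$ is $h$-rich for every large $K\equiv1\pmod{12}$. These numbers meet all classes modulo $1152$ that are $h$ modulo $12$. Proposition \ref{prop:rich} now gives $2c-1\preceq h\preceq2c-1+12m$ for all large $m$.
\end{proof}

\section{Existence of $(v,4,\lambda)$-PDFs}\label{sec:pdf}

Put $n=(v-1)/2$. A $(v,4,\lambda)$-PDF has $\lambda n/6$ blocks, so $6\mid\lambda n$. A block supplies the largest difference $n$ at most once, so there are at least $\lambda$ blocks and $n\ge6$. This count, as in \cite{lfwz}, proves necessity in Theorems \ref{thm:large} and \ref{thm:two}. For sufficiency we must decompose $\lambda$ copies of $\pm[1,n]$.

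\subsection{General $\lambda$ and large $v$}

We use decompositions in which one interval can be moved at will. The device comes from \cite[Proposition 4.2]{bkt}; see also Rogers \cite{r}.

\begin{Lemma}\label{lem:float}
The multiset $\pm([7,32]\cup J)$ is decomposable for every interval $J$ of $52$ positive integers. So is $\pm([33,162]\cup J)$ for every interval $J$ of $260$ positive integers.
\end{Lemma}

\begin{proof}
The set $I_{13}$ is a basis because $1\preceq13$. The well-known matrix
$$\begin{pmatrix}0&0&0&0&0\\-2&-1&0&1&2\\-2&0&2&-1&1\\-1&-2&2&1&0\end{pmatrix}$$
shows that $I_5$ is a basis. A sum of two bases is a basis, as one sees by adding columns in all possible pairs. Hence $I_{65}=13I_5+I_{13}$ is a basis.

Let $m\in\{13,65\}$, let $|J|=4m$, and put $y=\min J+(m-1)/2$. The block $B=\{0,m,y+m,y+3m\}$ has positive differences $m,2m,y,y+m,y+2m,y+3m$. Thus
$$\Delta B+I_m=\pm\big([(m+1)/2,(5m-1)/2]\cup J\big),$$
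and Lemma \ref{lem:sum}(2) applies.
\end{proof}

\begin{Lemma}\label{lem:seven}
For every sufficiently large even $k$, and every $\lambda$ with $3\mid\lambda k$, the union of $\lambda$ copies of $\pm[7,k]$ is decomposable.
\end{Lemma}

\begin{proof}
It suffices to treat one copy when $3\mid k$, and three copies otherwise. From the top of each copy of $[7,k]$, cut off intervals of the following lengths.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$k\bmod6$&first copy&second copy&third copy\\\hline
$0$&$52,\ 260$&&\\
$2$&$260$&$52,\ 52$&$52,\ 260,\ 260$\\
$4$&$52$&$260,\ 260$&$52,\ 52,\ 260$\\\hline
\end{tabular}
\end{center}
In each row, there are as many intervals of either length as there are copies. Lemma \ref{lem:float} therefore covers these intervals together with all the copies of $[7,162]$. What remains of each copy is an interval $[163,k']$ with $6\mid k'$ and $k'\ge k-572$. By Lemma \ref{lem:one}, $\pm[163,k']=I_{2k'+1}\setminus I_{325}$ is decomposable.
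\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $n$ be large and $6\mid\lambda n$. If $n$ is even, apply Lemma \ref{lem:seven} with $k=n$ and add $\lambda$ copies of $\{0,1,4,6\}$. If $n$ is odd, then $\lambda$ is even. Apply Lemma \ref{lem:seven} with $k=n-9$ and add $\lambda/2$ copies of each of the blocks
\begin{gather*}
\{0,4,n-4,n\},\qquad\{0,2,n-3,n\},\qquad\{0,2,n-6,n-3\},\\
\{0,n-7,n-6,n-1\},\qquad\{0,n-7,n-2,n-1\}.
\end{gather*}
The positive differences of these five blocks cover $[1,6]\cup[n-8,n]$ exactly twice.
\end{proof}

\subsection{$\lambda=2$ and all $v$}

Here we follow the direct method of \cite{zfw,lfwz}, which completes a few linear families of blocks by sporadic ones. The proof for $\lambda=2$ in \cite{lfwz} passes through $\lambda=1$, and so uses twelve residue classes and $228$ parametrized sporadic blocks. A pattern with only three linear families reduces this to three classes and $18$ such blocks.

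\begin{proof}[Proof of Theorem \ref{thm:two}]
The conditions say that $3\mid n$ and $n\ge6$. By repeating blocks we may assume that $\lambda=2$. The smallest cases are as follows; the last is taken from \cite{lfwz}.
\begin{center}
\begin{tabular}{ll}
$n=6$:&$\{0,1,4,6\}$, $\{0,1,4,6\}$;\\
$n=9$:&$\{0,1,7,9\}$, $\{0,3,5,9\}$, $\{0,1,5,8\}$;\\
$n=12$:&$\{0,1,4,10\}$, $\{0,2,7,12\}$, $\{0,2,8,11\}$, $\{0,4,11,12\}$.
\end{tabular}
\end{center}
Otherwise $n=9t+r$ with $t\ge0$ and $r\in\{15,18,21\}$. For $1\le i\le t$ take
\begin{align*}
A_i&=\{0,\ 5t-i+a_1,\ 6t+2i+a_2,\ 7t+i+a_3\},\\
B_i&=\{0,\ t+3i+b_1,\ 2t+2i+b_2,\ 8t+i+b_3\},\\
C_i&=\{0,\ t+3i+c_1,\ 6t+2i+c_2,\ 8t+i+c_3\},
\end{align*}
with the following constants.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$r$&$a_1,a_2,a_3$&$b_1,b_2,b_3$&$c_1,c_2,c_3$\\\hline
$15$&$8,9,11$&$2,4,13$&$0,8,12$\\
$18$&$8,12,14$&$2,5,15$&$3,11,15$\\
$21$&$11,13,16$&$3,6,19$&$1,14,18$\\\hline
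\end{tabular}
\end{center}
The positive differences of these blocks form eighteen arithmetic progressions. Those of step $2$ interlace in pairs, and the three of step $3$ interlace with one another. This gives the thirteen intervals below, which are empty when $t=0$.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
source&$r=15$&$r=18$&$r=21$\\\hline
$B$&$[2,t+1]$&$[3,t+2]$&$[3,t+2]$\\
$A,B,C$&$[t+3,4t+2]$&$[t+5,4t+4]$&$[t+4,4t+3]$\\
$A$&$[4t+8,5t+7]$&$[4t+8,5t+7]$&$[4t+11,5t+10]$\\
$B,C$&$[5t+11,7t+10]$&$[5t+12,7t+11]$&$[5t+16,7t+15]$\\
$A$&$[7t+12,8t+11]$&$[7t+15,8t+14]$&$[7t+17,8t+16]$\\
$B$&$[8t+14,9t+13]$&$[8t+16,9t+15]$&$[8t+20,9t+19]$\\\hline
$A$&$[2,t+1]$&$[2,t+1]$&$[3,t+2]$\\
$C$&$[t+4,2t+3]$&$[t+4,2t+3]$&$[t+4,2t+3]$\\
$A,B$&$[2t+5,4t+4]$&$[2t+7,4t+6]$&$[2t+7,4t+6]$\\
$C$&$[4t+8,5t+7]$&$[4t+8,5t+7]$&$[4t+13,5t+12]$\\
$B$&$[5t+9,6t+8]$&$[5t+10,6t+9]$&$[5t+13,6t+12]$\\
$A,C$&$[6t+10,8t+9]$&$[6t+13,8t+12]$&$[6t+15,8t+14]$\\
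$C$&$[8t+13,9t+12]$&$[8t+16,9t+15]$&$[8t+19,9t+18]$\\\hline
\end{tabular}
\end{center}
For each $r$, remove the upper six intervals from one copy of $[1,n]$ and the lower seven from another. The numbers $jt+e$ that remain have the following values of $e$.
\begin{center}\small
\begin{tabular}{|c|l|l|l|}\hline
$j$&$r=15$&$r=18$&$r=21$\\\hline
$0$&$1,1$&$1,1,2$&$1,1,2,2$\\
$1$&$2,2,3$&$2,3,3,4$&$3,3$\\
$2$&$4$&$4,5,6$&$4,5,6$\\
$4$&$3,4,5,5,6,6,7,7$&$5,6,7,7$&$4,5,6,7,7,8,8,9,9,10,10,11,12$\\
$5$&$8,8,9,10$&$8,8,9,9,10,11$&$11,12,13,14,15$\\
$6$&$9$&$10,11,12$&$13,14$\\
$7$&$11$&$12,13,14$&$16$\\
$8$&$10,11,12,12,13$&$13,14,15,15$&$15,16,17,17,18,18,19$\\
$9$&$13,14,14,15,15$&$16,16,17,17,18,18$&$19,20,20,21,21$\\\hline
\end{tabular}
\end{center}
These numbers are exactly the positive differences of the following blocks.
\begin{center}\small
\begin{tabular}{llll}
$r=15$:&$\{0,t+2,7t+11,9t+15\}$&$\{0,t+2,5t+8,9t+14\}$&$\{0,t+3,5t+10,9t+15\}$\\
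&$\{0,1,4t+4,8t+11\}$&$\{0,1,5t+9,9t+14\}$\\[1ex]
$r=18$:&$\{0,t+3,6t+11,8t+15\}$&$\{0,t+3,7t+13,9t+18\}$&$\{0,t+2,5t+8,7t+14\}$\\
&$\{0,1,8t+14,9t+18\}$&$\{0,1,5t+10,9t+17\}$&$\{0,4t+5,4t+7,9t+16\}$\\[1ex]
$r=21$:&$\{0,t+3,7t+16,9t+21\}$&$\{0,t+3,5t+15,9t+19\}$&$\{0,2t+4,4t+10,8t+18\}$\\
&$\{0,1,5t+12,9t+21\}$&$\{0,2,4t+7,8t+17\}$&$\{0,4t+6,4t+7,9t+20\}$\\
&$\{0,2,4t+11,8t+19\}$
\end{tabular}
\end{center}
Adding them to the $A_i$, $B_i$ and $C_i$ gives a $(2n+1,4,2)$-PDF.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Construction \ref{con:gap} shows that the small families known in 2010 already imply Bermond's conjecture, and its extension to every $\lambda$, for all but finitely many orders. No construction depending on a residue class has to be searched for.

The price is the size of $v_0$. The constant is effective, but the recursion starts from the number $Q$ of Lemma \ref{lem:one}, which has more than $200$ digits, and the approximation step in Proposition \ref{prop:rich} enlarges it much further. For $\lambda\not\equiv2,4\pmod6$, the constructions of \cite{lfwz} remain the only proof we know that covers every order below $v_0$. A recursive proof of all of Theorem \ref{thm:lfwz} along our lines would need far smaller orders $w$ having many $f\preceq w$.

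For $c\equiv2\pmod3$, our choice of starting orders fails, because the elements of $H(h)$ are then divisible by different powers of $3$. Proposition \ref{prop:rich} still applies. To extend Theorem \ref{thm:psds} to such a $c$, it suffices to find some $h\ge13$ with $2c-1\preceq h$, and one $h$-rich order in each class modulo $1152$ that is $h$ modulo $12$.

\end{document}
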